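\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem \ref{thm:distance}}
\newtheorem*{thmB}{Theorem \ref{thm:winner}}
\newtheorem*{thmC}{Theorem \ref{thm:algorithm}}

\DeclareMathOperator{\Margin}{Margin}
\DeclareMathOperator{\Bor}{Bor}
\DeclareMathOperator{\Kem}{Kem}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{The Distance Between the Kemeny and Borda\\ Rankings of a Random Election}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kemeny's rule and the Borda count both turn the head-to-head margins of an election into a ranking of the candidates. They can disagree badly, but in simulations their rankings are close. In this paper we determine how close they are when $n \geq 3$ voters rank $m$ candidates uniformly at random. With high probability the two rankings disagree on $\Theta(m^{5/3} + m^2/\sqrt{n})$ pairs of candidates, whatever the relative sizes of $m$ and $n$. The agreement does not extend to the winner: once there are at least $(\log m)^{10}$ voters, the probability that the Borda winner is a Kemeny winner tends to zero. For such electorates we also show that a Kemeny ranking can be found, with high probability, in subexponential time.
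\end{abstract}

\section{Introduction}

Borda and Condorcet disagreed about whether a candidate should be judged by the total size of its victories or by whom it defeats. Their proposals can differ even in a very small election. Suppose that five voters rank three candidates like this:
\begin{center}
\begin{tabular}{c|c|c|c}
 & First & Second & Third \\\hline
Three voters & $\mathsf{A}$ & $\mathsf{B}$ & $\mathsf{C}$ \\\hline
Two voters & $\mathsf{B}$ & $\mathsf{C}$ & $\mathsf{A}$
\end{tabular}
\end{center}
The ranking $\mathsf{A},\mathsf{B},\mathsf{C}$ agrees with all three majorities. But $\mathsf{A}$ wins each of its contests by a single vote, while $\mathsf{B}$ defeats $\mathsf{C}$ by five, and so adding up the margins puts $\mathsf{B}$ first.

To be precise, let there be $n$ voters and $m$ candidates, numbered from $1$. A \textit{profile} $P$ assigns to each voter $v$ a ranking $P(v)$ of the candidates. We write $i \succ_\sigma j$ if the ranking $\sigma$ puts $i$ above $j$, and $\Margin(i,j)$ for the number of voters who put $i$ above $j$ minus the number who do the opposite. The \textit{distance} $d(\sigma,\sigma')$ between two rankings is the number of pairs of candidates on which they disagree. Define the \textit{Borda score} of a candidate and the \textit{Kemeny score} of a ranking by
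\[ \Bor(i) = \sum_{j \neq i} \Margin(i,j), \qquad \Kem(\sigma) = \sum_v d(\sigma,P(v)). \]
A \textit{Borda ranking} lists the candidates by decreasing Borda score, with ties broken in any way. The \textit{Borda rank} of $i$ is one more than the number of candidates with a strictly greater score. A \textit{Kemeny ranking} \cite{Kem59} minimizes $\Kem$, and a \textit{Kemeny winner} is a candidate who comes first in some Kemeny ranking. Young \cite{You88} showed that both rules arise from Condorcet's model of voters who make random errors. The Kemeny ranking is the most likely ranking, while the Borda winner is the candidate most likely to be best when the voters do little better than chance.

How different are the two rules? In the worst case a good deal is known. Saari and Merlin \cite{SM00} showed that Kemeny's rule puts the Borda winner above the Borda loser, and that little else can be guaranteed. Coppersmith, Fleischer, and Rudra \cite{CFR10} showed that a Borda ranking has at most five times the optimal Kemeny score. This matters in practice because Kemeny rankings are NP-hard to compute \cite{BTT89}, and the Borda count is a common substitute; see the experiments of Ali and Meil\u{a} \cite{AM12}.

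Much less is known about the typical case. The usual benchmark, which we adopt throughout, is Impartial Culture (IC): the ballots are independent and uniformly random. For three candidates, Merlin, Tataru, and Valognes \cite{MTV00} computed the limiting probability that a large family of rules all choose the same winner. For more candidates there are simulations. Boehmer, Bredereck, and Peters \cite{BBP22} found that with $10$ candidates and $100$ voters the Kemeny and Borda rankings disagree on about a tenth of the pairs. The nearest asymptotic results that we know of concern a different model, in which independent comparisons are biased towards a hidden ranking. There Braverman and Mossel \cite{BM08} locate the optimal ranking when the bias is constant, and Kunisky, Spielman, and Yu \cite{KSY24} analyze ranking by number of wins when it is small. To our knowledge, neither the order of the distance under IC nor the limiting probability that the winners agree has been determined as $m \to \infty$.

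\medskip

In this paper we answer both questions, the first for every $n \geq 3$ and the second for all but very small electorates. In short:
\begin{center}
\textit{With many voters and many candidates, the two rules agree on almost every pair,\\ but almost never on the winner.}
\end{center}
We say that an event holds \textit{with high probability} if its probability tends to $1$ as $m \to \infty$, uniformly over the values of $n$ under consideration. The letters $c$ and $C$ denote positive absolute constants which may change from line to line.

\begin{thmA}
Let $n \geq 3$. With high probability, every Kemeny ranking $\kappa$ and every Borda ranking $\beta$ satisfy
\[ d(\kappa,\beta) = \Theta\Big(m^{5/3} + \frac{m^2}{\sqrt n}\Big), \qquad \Kem(\beta) - \Kem(\kappa) = \Theta\Big(\sqrt{n}\, m^{4/3} + \frac{m^2}{\sqrt n}\Big), \]
where the implied constants are absolute.
\end{thmA}

\noindent So the fraction of disputed pairs tends to zero exactly when both $m$ and $n$ tend to infinity. There is a transition at $n = m^{2/3}$. Up to that point more voters bring the rankings closer together, and beyond it the order of the distance no longer changes.

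\begin{thmB}
Let $n \geq (\log m)^{10}$, with $m$ large. For each $r \geq 1$, the probability that some Kemeny winner has Borda rank at most $r$ is at most
\[ C\, r\, \frac{(\log\log m)^2}{\sqrt{\log m}}. \]
On the other hand, with high probability every Kemeny winner has Borda rank at most $(\log m)^6$.
\end{thmB}

\noindent Taking $r=1$, the Borda winner is almost never a Kemeny winner. This includes the classical setting in which $n \to \infty$ first.

The proofs start from the splitting of the margins into a \textit{cut} part, which determines the Borda scores, and a \textit{cycle} part \cite{Zwi91,JLYY11}. Harrison-Trainor \cite{HT20} showed that under IC the cut and cycle spaces are the eigenspaces of the covariance matrix of the margins, with eigenvalues in the ratio $m+1$ to $1$. We use a version of this splitting for finitely many voters, in which each margin is a difference of two random strengths plus a noise term. Informally, reordering a block of $k$ candidates of similar strength loses about $k^3/m$ in strength, in units of $\sqrt{n}$, and can gain about $k^{3/2} + k^2/\sqrt{n}$ from the noise. The two balance at $k = m^{2/3} + m/\sqrt n$. Sections \ref{sec:rectangles} to \ref{sec:lower} turn this estimate into a proof, and Section \ref{sec:winners} deals with the winners.

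\medskip

The last section gives an application to computation. Dynamic programming finds a Kemeny ranking in time $2^m$ times a polynomial \cite{BFG09}. The faster parameterized algorithms of \cite{BFG09,KS10}, and the probabilistic guarantee of Xia and Zheng \cite{XZ21}, need voters who largely agree, and give no subexponential bound under IC.

\begin{thmC}
There is an algorithm which runs in time $\mathrm{poly}(m,n) \cdot \exp\big(O((m^{2/3} + m/\sqrt{n}) \log^2 m)\big)$ and which, for $n \geq 3$, outputs a Kemeny ranking of a random profile with high probability.
\end{thmC}

\section{Probability background}\label{sec:background}

We collect the standard results that we need, apart from the Chernoff bounds for binomial variables.

\textit{Hoeffding's inequality} says that if $\xi_1,\ldots,\xi_N$ are independent with mean zero and $|\xi_l| \leq b_l$, then $|\sum \xi_l| \leq (2s\sum b_l^2)^{1/2}$ except with probability $2e^{-s}$. The \textit{Dvoretzky--Kiefer--Wolfowitz inequality} \cite{Mas90} says that if $\Delta$ is the largest absolute difference between a distribution function and the empirical distribution function of $b$ independent samples from it, then $\Pr(b\Delta^2 > s) \leq 2e^{-2s}$. Integrating gives $\E\, e^{b\Delta^2} \leq 3$.

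A sum of independent real variables with log-concave densities has a log-concave density, and a log-concave density with variance $s^2$ is bounded by $1/s$ \cite[Lemma 5.5]{LV07}.

\medskip

The rest of this section is used only in Section \ref{sec:winners}. Let $\overline{\Phi}$ be the upper tail of the standard normal distribution. By \textit{Cram\'er's theorem} \cite[XVI.7]{Fel71}, if $S_n$ is a sum of $n$ independent copies of a bounded variable with mean $0$ and variance $1$, then $\Pr(S_n > y\sqrt n) \sim \overline{\Phi}(y)$ uniformly in any range $0 \leq y \leq o(n^{1/6})$. We also need a central limit theorem in growing dimension with a very small error.

\begin{theorem}[Zaitsev {\cite[Theorem 1.1]{Zai87}}]\label{thm:zaitsev}
Let $\xi$ be a sum of independent mean-zero vectors in $\mathbb{R}^d$, each of Euclidean norm at most $b$, and let $G$ be a centered normal vector with the same covariance. For every Borel set $E$ and every $\rho>0$,
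\[ \Pr(\xi \in E) \leq \Pr(\mathrm{dist}(G,E) \leq \rho) + Cd^{5/2}\exp\big(-c\rho/(d^{5/2}b)\big). \]
\end{theorem}

\begin{lemma}\label{lem:walk}
Let $0<\mu \leq 1/2$. A random walk started at $0$ with independent $\mathcal{N}(\mu,1)$ steps stays positive for $\lceil \mu^{-2} \rceil$ steps with probability at most $C\mu$.
\end{lemma}
\begin{proof}
Let $\pi_p$ be the probability that $S_1,\ldots,S_p>0$. The Sparre Andersen identity \cite[XII.7]{Fel71} says that
\[ \sum_{p \geq 0} \pi_p x^p = \exp\Big(\sum_{p \geq 1} \Pr(S_p>0)\,x^p/p\Big). \]
Put $k = \lceil \mu^{-2} \rceil$ and $x = 1-1/k$. Since $\Pr(S_p>0) \leq \frac12 + \mu\sqrt p$, the right side is at most $\sqrt{k}\,e^{C\mu\sqrt{k}} \leq C\sqrt{k}$. Since $\pi_p$ is decreasing, the left side is at least $k\pi_k/4$.
\end{proof}

\section{Strengths and noise}\label{sec:profiles}

From now on $m$ is large and $n \geq 3$. We write
\[ \Lambda = \log m, \qquad \eta = \max\{m^{-1/3}, n^{-1/2}\}. \]
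To generate a profile, take independent \textit{utilities} $x_{v,i}$, uniform on $[-1,1]$, and let voter $v$ rank the candidates by decreasing $x_{v,i}$. Define
\[ w(x,y) = \sgn(x-y) - x + y. \]
This function is antisymmetric and bounded by $1$. Its mean in either variable is $0$ when the other is fixed, and $\E\, w^2 = 1/3$. Put
\[ M_{ij} = \frac{\Margin(i,j)}{\sqrt n}, \qquad u_i = \frac{1}{\sqrt n}\sum_v x_{v,i}, \qquad W_{ij} = \frac{1}{\sqrt n}\sum_v w(x_{v,i},x_{v,j}), \]
with $M_{ii}=W_{ii}=0$. Then
\begin{equation}\label{eq:split}
M_{ij} = u_i - u_j + W_{ij}.
\end{equation}
We call $u_i$ the \textit{strength} of $i$ and $W$ the \textit{noise}. This is Hoeffding's projection \cite{Hoe48} of the margins. The variables $u_i$ and $W_{ij}$, for $i<j$, are uncorrelated with variance $1/3$, which accounts for the eigenvalues found in \cite{HT20}. They are not independent, and we will have to work around this.

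Let $\tau$ be the ranking by decreasing strength. For a ranking $\sigma$, let
\[ H(\sigma) = \sum_{i \succ_\sigma j} M_{ij}, \qquad \text{so that} \qquad \Kem(\sigma) = \frac{n}{2}\binom{m}{2} - \frac{\sqrt n}{2} H(\sigma). \]
The Kemeny rankings are thus the maximizers of $H$. For a set $F$ of ordered pairs we write $M(F)$ and $W(F)$ for the sums over $F$, and we abbreviate $W(A \times B)$ to $W(A,B)$, and likewise for $M$.

\begin{lemma}\label{lem:typical}
With probability $1-O(m^{-2})$:
\begin{enumerate}[(a)]
\item all of the $|u_i|$ and $|W_{ij}|$ are at most $C\sqrt{\Lambda}$;
\item if $\Bor(j) \geq \Bor(i)$, then $u_j \geq u_i - 2m^{-0.45}$;
\item every interval of length $\delta \geq m^{-3/4}$ contains at most $12\delta m$ of the strengths.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is Hoeffding's inequality. By \eqref{eq:split}, the Borda score of $i$ is an increasing function, the same for all $i$, of $u_i + \frac1m\sum_j W_{ij}$. Given the utilities of $i$, the second term is a sum of fewer than $mn$ independent mean-zero variables bounded by $1/(m\sqrt n)$. Hence it is $O(\sqrt{\Lambda/m})$ in absolute value for all $i$, which gives (b).

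For (c), the strengths are independent with density at most $\sqrt3$. Cut the range allowed by (a) into cells of length $m^{-3/4}$. By the Chernoff bound each cell contains at most $4m^{1/4}$ strengths, and an interval of length $\delta$ meets at most $3\delta m^{3/4}$ cells.
\end{proof}

\section{Sums over rectangles and staircases}\label{sec:rectangles}

We need to bound the noise on sets of pairs which depend on the profile. We begin with a fixed rectangle. For a set $V$ of voters, let $W_V$ be the part of $W$ contributed by $V$. For a set $B$ of $b \geq 1$ candidates, let
\[ g_v(t) = \sum_{j \in B} w(t,x_{v,j}), \qquad Q_V(B) = \frac{1}{nb}\sum_{v \in V} \sup_{|t| \leq 1} g_v(t)^2. \]
We omit $V$ when it is the set of all voters.

\begin{lemma}\label{lem:tails}
Let $A$ and $B$ be disjoint sets of sizes $a$ and $b$, and let $s>0$.
\begin{enumerate}[(a)]
\item $Q_V(B) \leq 32 + 16s/n$ except with probability $e^{-s}$.
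\item Given the utilities of all candidates outside $A$, we have $|W_V(A,B)| \leq \sqrt{2abs\,Q_V(B)}$ except with probability $2e^{-s}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Delta_v$ be the largest absolute difference between the uniform distribution function and the empirical distribution function of $(x_{v,j})_{j \in B}$. Then $|\sum_{j \in B} (\sgn(t-x_{v,j}) - t)| \leq 2b\Delta_v$, and integration by parts gives $|\sum_{j \in B} x_{v,j}| \leq 2b\Delta_v$. So $|g_v| \leq 4b\Delta_v$. By Markov's inequality,
\[ \Pr\Big(\sum_{v \in V} b\Delta_v^2 > 2n+s\Big) \leq 3^n e^{-2n-s} \leq e^{-s}, \]
which proves (a). For (b), apply Hoeffding's inequality to $W_V(A,B) = n^{-1/2}\sum_{i \in A}\sum_{v \in V} g_v(x_{v,i})$.
\end{proof}

A union bound over all rectangles costs $\log m$ for each candidate. That is too much for Theorem \ref{thm:distance}, so we also give a better bound for candidates of similar strength. A \textit{dyadic interval} is an interval $[l\delta,(l+1)\delta)$ where $l$ is an integer and $\delta$ is an integer power of $2$. Write $X_I = \{i : u_i \in I\}$.

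\begin{lemma}\label{lem:rectangles}
With probability $1-O(m^{-2})$, every set $B$ of $b \geq 1$ candidates has $Q(B) \leq C(1+b\Lambda/n)$, and the following hold for all disjoint $A,B$ of sizes $a \geq b \geq 1$.
\begin{enumerate}[(a)]
\item $|W(A,B)| \leq C\big(\sqrt{a^2b\Lambda} + ab\Lambda/\sqrt n\big)$.
\item If $A \subseteq X_I$ and $B \subseteq X_J$, where $I,J$ are dyadic intervals of length $\delta \in [m^{-3/4},m]$, and $L = 12\delta m$, then
\[ |W(A,B)| \leq C\Big(\sqrt{a^2b\log(eL/a)} + \frac{ab\log(eL/b)}{\sqrt n}\Big). \]
\end{enumerate}
\end{lemma}
\begin{proof}
For the bound on $Q$ and for (a), take a union bound in Lemma \ref{lem:tails}, with $s = 6b\Lambda$ in its first part and $s = 6a\Lambda$ in its second.

For (b), split the voters into two sets, each of size at least $n/3$, and let $V$ be either of them. Given the utilities of the voters in $V$, the strengths are independent and log-concave with variance at least $1/9$, so their densities are at most $3$. Therefore, for any fixed $A,B$ and any event $\mathcal{E}$ which depends only on the voters in $V$,
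\[ \Pr(\mathcal{E},\ B \subseteq X_J) \leq (3\delta)^b\Pr(\mathcal{E}), \qquad \Pr(\mathcal{E},\ A \subseteq X_I,\ B \subseteq X_J) \leq (3\delta)^{a+b}\Pr(\mathcal{E}). \]
By Lemma \ref{lem:typical} we may assume that $a \leq L$ and that $I,J$ meet $[-m,m]$. Put $\ell(y) = y\log(eL/y)$. On $[1,L]$ this function is increasing and at least $\Lambda/4$, and $\binom{m}{b}(3\delta)^b \leq e^{\ell(b)}$. Apply the first part of Lemma \ref{lem:tails} with $s = 50\ell(b)$ and sum over $B$. Then apply the second part with $s=50\ell(a)$ and sum over $A$ and $B$. For given $\delta,I,J,a,b$, the probability of any failure with $B \subseteq X_J$, or with $A \subseteq X_I$ and $B \subseteq X_J$ respectively, is at most
\[ e^{-49\ell(b)} + 2e^{-48\ell(a)} \leq 3m^{-12}. \]
There are at most $m^7$ choices of these parameters. Outside these failures,
\[ |W_V(A,B)| \leq C\sqrt{ab\,\ell(a)\,(1+\ell(b)/n)}. \]
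Now add the bounds for the two sets of voters, and use $\sqrt{\ell(a)\ell(b)} \leq \sqrt{ab}\,\log(eL/b)$.
\end{proof}

The sets of pairs which arise when we rearrange a ranking are not rectangles, but they can be cut into rectangles by repeated halving, as in Fernandez de la Vega's argument for random tournaments \cite{FdlV83}.

\begin{definition}
Given sets of candidates $X,Y$ and a ranking $\sigma$, the \textit{staircase} $F(X,Y,\sigma)$ is the set of pairs $(i,j) \in X \times Y$ with $j \succ_\sigma i$.
\end{definition}

\begin{lemma}\label{lem:staircases}
Assume the conclusions of Lemmas \ref{lem:typical} and \ref{lem:rectangles}. Let $F = F(X,Y,\sigma)$ and $N = |X \cup Y|$.
\begin{enumerate}[(a)]
\item $|W(F)| \leq \lambda\big(\sqrt{N|F|} + |F|/\sqrt n\big)$, where $\lambda$ is a fixed multiple of $\Lambda$.
\item If $X \subseteq X_I$ and $Y \subseteq X_J$, with $I,J,L$ as in Lemma \ref{lem:rectangles}, then
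\[ |W(F)| \leq C\big(|F|^{1/3}N^{2/3}L^{1/6} + n^{-1/2}|F|^{2/3}N^{1/3}L^{1/3}\big). \]
\end{enumerate}
\end{lemma}
\begin{proof}
List $X \cup Y$ in the order $\sigma$, cut the list in half, and repeat within each half. Every piece that is cut gives a rectangle, formed by the members of $X$ in its lower half and the members of $Y$ in its upper half. These rectangles partition $F$. For a nonempty rectangle, let $a \geq b$ be its side lengths and $f = ab$ its area; by antisymmetry it does not matter which side is the longer. At each depth $r \geq 0$ we have $\sum a \leq N$, and there are $O(\Lambda)$ depths. Part (a) follows from Lemma \ref{lem:rectangles}(a) and the Cauchy--Schwarz inequality.

In (b), a rectangle at depth $r$ has $b \leq a \leq \min\{L, 4L2^{-r}\}$. Using $f \leq a^2$ in the first line,
\begin{align*}
\sqrt{fa\log(eL/a)} &\leq Cf^{1/3}a^{5/6}(L/a)^{1/12} \leq Cf^{1/3}a^{2/3}L^{1/6}\,2^{-r/12},\\
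f\log(eL/b) &\leq Cf^{2/3}(ab)^{1/3}(L/b)^{1/6} \leq Cf^{2/3}a^{1/3}L^{1/3}\,2^{-r/6}.
\end{align*}
Insert these into Lemma \ref{lem:rectangles}(b), use H\"older's inequality at each depth, and sum over $r$.
\end{proof}

\section{The cost of leaving the Borda ranking}\label{sec:upper}

An \textit{inversion} of $\sigma$ is a pair $(i,j)$ with $u_i>u_j$ and $j \succ_\sigma i$. We call $u_i-u_j$ its \textit{gap}. By \eqref{eq:split},
\begin{equation}\label{eq:inversions}
H(\sigma) - H(\tau) = -2\sum_{\text{inversions } (i,j)} (u_i - u_j + W_{ij}).
\end{equation}
We will see that the noise can pay for inversions with gaps of order $\eta$, but not for many with larger gaps.

\begin{lemma}\label{lem:upper}
With high probability the following hold for every ranking $\sigma$.
\begin{enumerate}[(a)]
\item $H(\sigma) - H(\tau) \leq C\eta^2m^2$.
\item If $H(\sigma) \geq H(\tau)$, then $d(\sigma,\tau) \leq C\eta m^2$.
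\item If $d(\sigma,\tau) \leq \epsilon\eta m^2$, then $H(\sigma)-H(\tau) \leq (\gamma(\epsilon)+o(1))\eta^2m^2$, where $\gamma$ is a fixed function with $\gamma(\epsilon) \to 0$ as $\epsilon \to 0$.
\item If $\sigma$ is a Borda ranking, then $d(\sigma,\tau) = o(\eta m^2)$ and $|H(\sigma)-H(\tau)| = o(\eta^2m^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume the conclusions of Lemmas \ref{lem:typical} and \ref{lem:rectangles}. Call two dyadic intervals of the same length \textit{neighbors} if they are equal or adjacent. Let $\delta_0$ be the least power of $2$ which is at least $m^{-3/4}$. A pair of candidates is \textit{close} if their strengths lie in neighboring intervals of length $\delta_0$. There are $O(m^{5/4})$ close pairs. They contribute $O(m^{5/4}\sqrt\Lambda)$ to \eqref{eq:inversions}, which is $o(\eta^2m^2)$ because $\eta^2m^2 \geq m^{4/3}$.

Every other pair has a unique \textit{scale} $\delta \geq \delta_0$, such that the two dyadic intervals of length $\delta$ containing the strengths are not neighbors, while those of length $2\delta$ are. Its strengths differ by between $\delta$ and $4\delta$. The pairs of scale $\delta$ make up a union of rectangles $X_I \times X_J$, in which each interval appears at most three times. So there are at most $C\delta m^2$ of them, and the set $F_\delta$ of inversions of scale $\delta$ is a disjoint union of staircases with $\sum N \leq 3m$. Lemma \ref{lem:staircases}(b) and H\"older's inequality give
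\[ |W(F_\delta)| \leq C\big(|F_\delta|^{1/3}m^{2/3}(\delta m)^{1/6} + n^{-1/2}|F_\delta|^{2/3}m^{1/3}(\delta m)^{1/3}\big). \]
Write $\delta = t\eta$ and $|F_\delta| = \varphi_t\eta m^2$. Then $t$ runs over a geometric progression of ratio $2$, and $\varphi_t \leq Ct$. Since $m^{-1/2} \leq \eta^{3/2}$ and $n^{-1/2} \leq \eta$, we obtain
\begin{equation}\label{eq:scale}
|W(F_\delta)| \leq C_0\big(\varphi_t^{1/3}t^{1/6} + \varphi_t^{2/3}t^{1/3}\big)\eta^2m^2
\end{equation}
for an absolute constant $C_0$. The gaps in $F_\delta$ add up to between $t\varphi_t\eta^2m^2$ and four times this. Thus
\begin{equation}\label{eq:master}
\frac{H(\sigma)-H(\tau)}{2\eta^2m^2} \leq \sum_t \Psi_t - \frac12\sum_t t\varphi_t + o(1),
\end{equation}
where
\[ \Psi_t = C_0\big(\varphi_t^{1/3}t^{1/6} + \varphi_t^{2/3}t^{1/3}\big) - \frac{t\varphi_t}{2}. \]
For $t \leq 1$, the bound $\varphi_t \leq Ct$ gives $\Psi_t \leq Ct^{1/2}$. For $t>1$, give half of the negative term to each positive term and maximize over $\varphi_t$. This gives $\Psi_t \leq C(t^{-1/4}+t^{-1})$. So in both cases
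\[ \Psi_t \leq C\min\{t^{1/2},t^{-1/4}\}, \]
and $\sum_t \Psi_t \leq C$. This proves (a). In the situation of (b), \eqref{eq:master} shows that $\sum_t t\varphi_t \leq C$. Hence $\sum_t \varphi_t \leq \sum_{t \leq 1} Ct + \sum_{t>1} t\varphi_t \leq C$, as required.

In (c) we have $\varphi_t \leq \epsilon$ for every $t$, and we may assume that $\epsilon<1/2$. For any $T \geq 2$, the scales outside $[1/T,T]$ contribute at most $CT^{-1/4}$ to $\sum \Psi_t$, and the others contribute at most $C(\epsilon T)^{1/3}$. Take $T$ of order $\epsilon^{-1/2}$.

Finally, by Lemma \ref{lem:typical}(b) all inversions of a Borda ranking have gap at most $2m^{-0.45}$. There are therefore $O(m^{1.55})$ of them, and $\varphi_t=0$ for $t>m^{-0.1}$. Summing \eqref{eq:scale} and the gaps over the remaining scales gives (d).
\end{proof}

\section{Reordering candidates of similar strength}\label{sec:lower}

To show that Lemma \ref{lem:upper} is sharp, we group the candidates by strength and reorder each group. For a set $S$ of candidates, let $h(S)$ be the maximum of $\sum_{i \succ_\sigma j} M_{ij}$ over rankings $\sigma$ of $S$. The second bound below adapts an argument of Spencer \cite{Spe71}.

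\begin{lemma}\label{lem:gain}
For every profile and every nonempty $S$, with the sums taken over pairs $i<j$ in $S$,
\[ h(S) \geq \frac{1}{\sqrt n}\sum M_{ij}^2 \qquad\text{and}\qquad h(S) \geq \frac{c}{\sqrt{|S|}}\sum |M_{ij}|. \]
\end{lemma}
\begin{proof}
The first expression is the average value of the $n$ ballots, restricted to $S$.

For the second, note that $h(S) \geq |M(A,B)|$ for any disjoint $A,B \subseteq S$. Indeed, list $A$ and $B$ as consecutive blocks in the better order, and put the rest of $S$ in a third block above or below both, whichever is better. Inside each of the three blocks, either a given order or its reverse has nonnegative value. Choosing $A$ according to the sign of $M(\{i\},B)$ gives $h(S) \geq \frac12\sum_{i \in S \setminus B}|M(\{i\},B)|$.

Now let $B$ be a uniformly random subset of $S$. The event $i \notin B$ is independent of $M(\{i\},B)$, which is a constant plus half of a sum of the $M_{ij}$ with random signs. By symmetry and Khintchine's inequality, $h(S) \geq c\sum_{i \in S}(\sum_{j \in S} M_{ij}^2)^{1/2}$. The Cauchy--Schwarz inequality finishes the proof.
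\end{proof}

Next we check that two candidates of nearly equal strength often have a large margin, and that $\tau$ does little to predict its sign. For $0<\delta \leq 1$, let $\chi(y) = \max\{1-|y|/\delta,0\}$ and $\psi(y) = \sgn(y)\chi(y)$.

\begin{lemma}\label{lem:pair}
Let $D = u_1-u_2$ and $M = M_{12}$. For all $n \geq 3$,
\[ \E[M^2\mathbf{1}_{|D| \leq \delta}] \leq C\delta, \qquad \E[\chi(D)|M|] \geq c\delta, \qquad |\E[\psi(D)M]| \leq C\delta^2. \]
\end{lemma}
\begin{proof}
Put $z_v = x_{v,1}-x_{v,2}$ and $s_v = \sgn z_v$. The signs $s_v$ determine $M$ and are independent of the $|z_v|$. Given the signs, $D = n^{-1/2}\sum s_v|z_v|$ is log-concave with variance $2/9$, so its density is at most $C$. As $\E M^2=1$, the first bound follows.

Unconditionally, $D$ is symmetric and unimodal with variance $2/3$, so $\Pr(|D| \leq \delta/2) \geq \delta/5$. Also $\Pr(|M| \leq a) \leq C(a+n^{-1/2})$. Hence
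\[ \Pr(|D| \leq \delta/2,\ |M|>a) \geq \delta/5 - C\delta(a+n^{-1/2}) \geq \delta/10 \]
if $a$ is a small constant and $n$ exceeds a constant $n_0$. For each of the finitely many $n$ with $3 \leq n \leq n_0$, condition instead on the signs $(-1,1,\ldots,1)$. Then $M = (n-2)/\sqrt n>0$, and $D$ has a log-concave density with $0$ in the interior of its support. This proves the second bound.

For the third, let $R = n^{-1/2}\sum_{v \geq 2} z_v$, and let $p$ be its density, which is even. Using $(\sin y/y)^2 \leq (1+y^2/3)^{-1}$ and $n \geq 3$, the characteristic function of $R$ satisfies
\[ \Big(\frac{\sin(\theta/\sqrt n)}{\theta/\sqrt n}\Big)^{2n-2} \leq \Big(1+\frac{\theta^2}{3n}\Big)^{-(n-1)} \leq \frac{1}{1+\theta^4/81}. \]
So $|p''| \leq C$ by Fourier inversion. As $p'$ is odd, for $r \geq 0$ we have
\[ |p(r+y)-p(r-y)| = \Big|\int_{-y}^{y} \big(p'(r+t)-p'(t)\big)\,dt\Big| \leq Cr|y|. \]
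Therefore
\[ |\E\,\psi(R+y)| = \Big|\int_0^\delta \chi(r)\big(p(r-y)-p(r+y)\big)\,dr\Big| \leq C\delta^2|y|. \]
By symmetry between the voters, $\E[\psi(D)M] = \sqrt n\,\E[s_1\psi(R+z_1/\sqrt n)]$. Condition on $z_1$ and use $|z_1| \leq 2$.
\end{proof}

\begin{lemma}\label{lem:lower}
With high probability, $\max_\sigma H(\sigma) - H(\tau) \geq c\eta^2m^2$.
\end{lemma}
\begin{proof}
Let $\delta = \epsilon\eta$, where $\epsilon \in (0,1)$ is a constant chosen below. Write $D_{ij} = u_i-u_j$, and set
\[ Z_1 = \sum_{i<j}\chi(D_{ij})|M_{ij}|, \qquad Z_2 = \sum_{i<j}\psi(D_{ij})M_{ij}. \]
Each has the form $\sum_{i<j} f_{ij}$, where $f_{ij}$ is a symmetric function of the utilities of $i$ and $j$ and $|f_{ij}| \leq |M_{ij}|\mathbf{1}_{|D_{ij}| \leq \delta}$. By Lemma \ref{lem:pair}, $\E f_{12}^2 \leq C\delta$. Given the utilities of candidate $1$, the event $|D_{12}| \leq \delta$ has probability at most $4\delta$, so the Cauchy--Schwarz inequality bounds the covariance of $f_{12}$ and $f_{13}$ by $C\delta^2$. Each sum thus has variance $O(m^2\delta+m^3\delta^2) = O(m^3\delta^2)$. By Chebyshev's inequality and Lemma \ref{lem:pair}, with high probability
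\[ Z_1 \geq c\delta m^2, \qquad Z_2 \leq C\delta^2m^2 + o(\eta^2m^2). \]
Fix a profile for which this and Lemma \ref{lem:typical} hold.

Cut the real line into intervals of length $\delta$, using a uniformly random offset, and group the candidates according to the interval containing their strength. Each group has at most $12\delta m$ members, and $i$ and $j$ share a group with probability $\chi(D_{ij})$. Starting from $\tau$, reorder each group optimally. Averaging over the offset and using Lemma \ref{lem:gain},
\[ \max_\sigma H(\sigma) - H(\tau) \geq \max\Big\{\frac{1}{\sqrt n}\sum_{i<j}\chi(D_{ij})M_{ij}^2,\ \frac{cZ_1}{\sqrt{\delta m}}\Big\} - Z_2. \]
Since $\sum_{i<j}\chi(D_{ij}) \leq C\delta m^2$, the Cauchy--Schwarz inequality gives $\sum_{i<j}\chi(D_{ij})M_{ij}^2 \geq c\delta m^2$. The maximum is therefore at least $c\max\{\delta m^2/\sqrt n,\ \delta^{1/2}m^{3/2}\}$. Use the first term if $\eta = n^{-1/2}$ and the second if $\eta = m^{-1/3}$. In either case the total is at least $(c\epsilon - C\epsilon^2 - o(1))\eta^2m^2$, and it remains to take $\epsilon$ small.
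\end{proof}

\begin{theorem}\label{thm:distance}
Let $n \geq 3$. With high probability, every Kemeny ranking $\kappa$ and every Borda ranking $\beta$ satisfy
\[ d(\kappa,\beta) = \Theta\Big(m^{5/3} + \frac{m^2}{\sqrt n}\Big), \qquad \Kem(\beta) - \Kem(\kappa) = \Theta\Big(\sqrt{n}\, m^{4/3} + \frac{m^2}{\sqrt n}\Big), \]
where the implied constants are absolute.
\end{theorem}
\begin{proof}
By Lemmas \ref{lem:upper}(a) and \ref{lem:lower}, $H(\kappa)-H(\tau) = \Theta(\eta^2m^2)$. Parts (b) and (c) of Lemma \ref{lem:upper} then give $d(\kappa,\tau) = \Theta(\eta m^2)$. By part (d), both statements remain true with $\beta$ in place of $\tau$. Finally, $\Kem(\beta)-\Kem(\kappa) = \frac{\sqrt n}{2}(H(\kappa)-H(\beta))$.
\end{proof}

\section{Winners}\label{sec:winners}

Throughout this section $n \geq \Lambda^{10}$. We use the local independence of Kemeny's rule \cite{You88}, which is immediate from the formula for $H$: a block of consecutive positions in a Kemeny ranking can be replaced by any Kemeny ranking of the candidates in that block, and the result is still optimal. For each set of candidates, call its lexicographically first Kemeny ranking \textit{canonical}. This ranking depends only on the utilities of the candidates in the set.

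Define $z$ by $\overline\Phi(z) = 1/m$, and put
\[ \omega = \sqrt3\,z \sim \sqrt{6\Lambda}, \qquad y_s = \frac{z}{\sqrt3} - \frac{s}{\omega}, \qquad K = \Lambda^5, \qquad q = \log K, \qquad k = \lceil\Lambda\rceil. \]
By Cram\'er's theorem, uniformly for $|s| \leq 2q$,
\begin{equation}\label{eq:tail}
\Pr(u_1>y_s) \sim \overline\Phi(z-s/z) \sim e^s/m.
\end{equation}
So the leading strengths are separated by amounts of order $1/\omega$, which is much smaller than the noise. We first show that a Kemeny ranking nevertheless begins with leading candidates. The idea of locating an optimal ranking by testing it against simple moves comes from \cite{BM08}.

\begin{lemma}\label{lem:top}
With probability $1-O(1/K)$, the first $k$ candidates of every Kemeny ranking have strength greater than $y_{q+1}$. The same holds, with the same numbers $k$ and $y_{q+1}$, for the election among the first $m-1$ candidates.
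\end{lemma}
\begin{proof}
The proof is the same in the two cases. Let $A = \{i : u_i>y_q\}$ and $A' = \{i : u_i>y_{q+1}\}$. By \eqref{eq:tail}, with probability $1-O(1/K)$ we have $K/2 \leq |A| \leq 2K$ and $|A'| \leq 3K$, and no strength exceeds $y_{-q}$. Assume this and the conclusions of Lemmas \ref{lem:typical} and \ref{lem:rectangles}. Let $\kappa$ be any Kemeny ranking, and let $p_0 = \lceil 14Kq \rceil$.

First we show that at least $K/4$ members of $A$ lie in the first $p_0$ positions. Given $p \geq p_0$, let $X$ consist of the members of $A$ in positions $p+1,\ldots,2p$, let $x = |X|$, and let $Y$ consist of all other candidates in the first $2p$ positions. Moving $X$ to the top, in the same relative order, changes $H$ by $2M(F)$, where $F = F(X,Y,\kappa)$. So $M(F) \leq 0$. Each $i \in X$ passes at least $p-3K$ candidates $j$ outside $A'$, and for these $u_i-u_j \geq 1/\omega$. It passes at most $2K$ members of $A$, and for these $u_i-u_j \geq -2q/\omega$. For the others, $u_i-u_j \geq 0$. By Lemma \ref{lem:staircases}(a),
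\[ \frac{xp}{2\omega} \leq \frac{x(p-3K-4Kq)}{\omega} \leq |W(F)| \leq 2\lambda p\Big(\sqrt x + \frac{x}{\sqrt n}\Big). \]
As $\lambda/\sqrt n = o(1/\omega)$, this forces $x = O(\lambda^2\omega^2) = O(\Lambda^3)$. Summing over $p = p_0,2p_0,4p_0,\ldots$ shows that only $O(\Lambda^4) = o(K)$ members of $A$ lie beyond position $p_0$.

Next, let $S_0$ be the set of candidates in the first $p_0$ positions. Sorting $S_0$ by strength cannot increase $H$. Apply Lemma \ref{lem:staircases}(a), with $X=Y=S_0$, to the rankings before and after sorting. We find that the gaps of the inversions of $\kappa$ inside $S_0$ add up to at most
\[ \lambda\big(p_0^{3/2} + p_0^2/\sqrt n\big) = o(K^2/\omega). \]
A candidate $j$ in the first $K/8$ positions lies above at least $K/8$ members of $A \cap S_0$. If $u_j<y_q$, each of them gives an inversion with gap at least $y_q-u_j$. Hence
\begin{equation}\label{eq:average}
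\sum_{j \text{ in the first } K/8 \text{ positions}} \max\{y_q-u_j,0\} = o(K/\omega).
\end{equation}

Finally we pass from this average to individual candidates. Let $b = \lfloor K/16 \rfloor$. For a set $S$ of fewer than $k$ candidates and a candidate $i \notin S$, let $B(S,i)$ consist of the first $b$ candidates in the canonical ranking of the complement of $S \cup \{i\}$. This set does not depend on the utilities of $i$. There are at most $m^{k+1}$ pairs $(S,i)$, so we may use Lemma \ref{lem:tails}(b) with $s = (k+3)\Lambda$. Together with the bound on $Q$ in Lemma \ref{lem:rectangles}, this shows that with probability $1-O(m^{-2})$,
\[ |W(\{i\},B(S,i))| \leq C\Lambda\sqrt K = o(K/\omega) \qquad \text{for all } S,i. \]
Now let $i$ be among the first $k$ candidates of a Kemeny ranking, and let $S$ be the set of candidates above it. By local independence we may assume that the candidates below $i$ are in canonical order. Then $B = B(S,i)$ fills the $b$ positions just below $i$, and these are among the first $K/8$ positions. Moving $i$ below $B$ cannot increase $H$, so $M(\{i\},B) \geq 0$. By \eqref{eq:average},
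\[ bu_i \geq \sum_{j \in B} u_j - |W(\{i\},B)| \geq by_q - o(K/\omega). \]
Thus $u_i > y_{q+1}$.
\end{proof}

A candidate who comes first must have a nonnegative total margin against every initial segment of the others. For a leading candidate these totals behave like a random walk with a very small drift, and such a walk rarely stays nonnegative.

\begin{theorem}\label{thm:winner}
Let $n \geq (\log m)^{10}$, with $m$ large. For each $r \geq 1$, the probability that some Kemeny winner has Borda rank at most $r$ is at most
\[ C\, r\, \frac{(\log\log m)^2}{\sqrt{\log m}}. \]
On the other hand, with high probability every Kemeny winner has Borda rank at most $(\log m)^6$.
\end{theorem}
\begin{proof}
By Lemmas \ref{lem:top} and \ref{lem:typical}(b), with high probability any candidate with a greater Borda score than a Kemeny winner has strength greater than $y_{q+2}$. By \eqref{eq:tail}, with high probability there are at most $8K$ such candidates. This proves the second statement.

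For the first, we may assume that $r \leq \sqrt\Lambda$. Define $s$ by $e^s = 20r\log\Lambda$. By \eqref{eq:tail} and the Chernoff bound, with probability $1-O(\Lambda^{-2})$ at least $r$ strengths exceed $y_s$ and none exceeds $y_{-q}$. By Lemma \ref{lem:typical}(b), every candidate of Borda rank at most $r$ then has strength in $(y_{s+1},y_{-q}]$. By symmetry it is enough to bound $m\Pr(\mathcal{E})$, where $\mathcal{E}$ is the event that candidate $m$ is a Kemeny winner and $y_{s+1}<u_m \leq y_{-q}$.

Condition on the utilities of the other candidates. The conditional covariances between the variables $u_m,W_{m1},\ldots,W_{m,m-1}$ are averages over the voters of independent terms bounded by $1$. These terms have mean $1/3$ on the diagonal and $0$ elsewhere. Call the conditioning \textit{good} if all of these covariances are within $C\sqrt{\Lambda/n}$ of their means, and the conclusion of Lemma \ref{lem:top} holds for the first $m-1$ candidates. By Hoeffding's inequality and that lemma, the conditioning is good with probability $1-O(1/K)$. It is independent of $u_m$, so the bad case contributes $O(e^s/K)$ to $m\Pr(\mathcal{E})$.

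Fix a good conditioning, and let $j_1,\ldots,j_k$ begin the canonical ranking of the first $m-1$ candidates. If $m$ is a Kemeny winner, then by local independence it is optimal to put $m$ on top of this ranking. Moving $m$ down $p$ places cannot help, so $\sum_{l \leq p} M_{mj_l} \geq 0$. On $\mathcal{E}$ we also have $u_m-u_{j_l} < (2q+1)/\omega$. Hence $\mathcal{E}$ implies
\begin{equation}\label{eq:test}
u_m>y_{s+1} \qquad\text{and}\qquad \sum_{l \leq p}\Big(W_{mj_l} + \frac{2q+1}{\omega}\Big) > 0 \quad\text{for } p = 1,\ldots,k.
\end{equation}
The vector $(u_m,W_{mj_1},\ldots,W_{mj_k})$ is a sum of $n$ independent mean-zero vectors of norm at most $\sqrt{(k+1)/n}$. Apply Theorem \ref{thm:zaitsev} with $\rho = 1/(2\omega)$. The exponent is at most $-c\Lambda^{3/2}$, so the error is $O(m^{-3})$. The covariance matrix $\Gamma$ differs from $\frac13\mathrm{Id}$ by $O(\Lambda^{3/2}/\sqrt n)$ in operator norm. A standard normal vector $Z$ in $\mathbb{R}^{k+1}$ has norm $O(\sqrt\Lambda)$ except with probability $m^{-3}$, and then $\Gamma^{1/2}Z$ is within $\rho$ of $Z/\sqrt3$. So, with $G_0,\ldots,G_k$ independent $\mathcal{N}(0,1/3)$ variables, the probability of \eqref{eq:test} is at most
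\[ \Pr(G_0>y_{s+2})\cdot\Pr\Big(\sum_{l=1}^{p}\Big(G_l + \frac{2q+2}{\omega}\Big)>0 \text{ for } p=1,\ldots,k\Big) + O(m^{-3}). \]
The first factor is $O(e^s/m)$. For the second, use Lemma \ref{lem:walk} with $\mu = (2q+2)/z$, noting that $k \geq \lceil\mu^{-2}\rceil$. It is $O(\log\Lambda/\sqrt\Lambda)$. Altogether $m\Pr(\mathcal{E}) = O(e^s\log\Lambda/\sqrt\Lambda)$, as required.
\end{proof}

\noindent The theorem places the Borda rank of a Kemeny winner between $(\log m)^{1/2-o(1)}$ and $(\log m)^6$. We have not determined the exact exponent, and our argument does not cover $n<(\log m)^{10}$.

\section{Computing a Kemeny ranking}\label{sec:algorithm}

We return to arbitrary $n \geq 3$. Write $\sigma[p]$ for the set of candidates in the first $p$ positions of $\sigma$. Theorem \ref{thm:distance} controls how far a candidate moves on average. For an algorithm we need to control every initial segment.

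\begin{lemma}\label{lem:prefix}
With high probability, $|\kappa[p] \setminus \beta[p]| \leq C\eta m\Lambda$ for every Kemeny ranking $\kappa$, every Borda ranking $\beta$, and every $p$.
\end{lemma}
\begin{proof}
Assume the conclusions of Lemmas \ref{lem:typical} and \ref{lem:rectangles}. Let $T = \tau[p]$, and let $y$ be the least strength in $T$. By Lemma \ref{lem:typical}(b), all candidates in the symmetric difference of $T$ and $\beta[p]$ have strength within $2m^{-0.45}$ of $y$. There are $O(m^{0.55})$ of these, so it suffices to bound $R = |\kappa[p] \setminus T|$.

Let $F = F(T,T^c,\kappa)$. Moving $T$ to the top of $\kappa$ shows that $M(F) \leq 0$, so the total gap $\Sigma$ of the pairs in $F$ is at most $|W(F)|$. Put $\delta_r = 2^{r+2}\lambda\eta$ for $r \geq 0$. Let $F_r$ consist of the pairs in $F$ for which $r$ is the least index such that both strengths are within $\delta_r$ of $y$. The pairs in $F_r$ involve at most $24\delta_rm$ candidates, and only $O(\Lambda)$ of the $F_r$ are nonempty.

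The set $F_0$ is a staircase, so Lemma \ref{lem:staircases}(a) and $m^{-1/2} \leq \eta^{3/2}$ give $|W(F_0)| \leq C\lambda^3\eta^3m^2$. For $r \geq 1$, the set $F_r$ is a disjoint union of two staircases, according to whether or not its member of $T$ is within $\delta_{r-1}$ of $y$. All of its gaps are at least $\delta_{r-1}$, and
\[ |W(F_r)| \leq C\lambda\sqrt{\delta_{r-1}m|F_r|} + \lambda\eta|F_r| \leq \tfrac12\delta_{r-1}|F_r| + C\lambda^2m. \]
Summing, and using $m \leq \eta^3m^2$, we get $\Sigma \leq \frac12\Sigma + C\lambda^3\eta^3m^2$.

On the other hand, $F$ contains all $R^2$ pairs in $(T \setminus \kappa[p]) \times (\kappa[p] \setminus T)$. We may assume that $R \geq m^{1/3}$. By Lemma \ref{lem:typical}(c), at most $R/2$ strengths lie in $[y,y+R/(24m)]$, and so $\Sigma \geq R^3/(48m)$. Hence $R \leq C\lambda\eta m$.
\end{proof}

It remains to run the usual dynamic program on the sets allowed by this lemma, as is done in \cite{BM08,BFG09} when a good approximate ranking is available.

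\begin{theorem}\label{thm:algorithm}
There is an algorithm which runs in time $\mathrm{poly}(m,n) \cdot \exp\big(O((m^{2/3} + m/\sqrt{n}) \log^2 m)\big)$ and which, for $n \geq 3$, outputs a Kemeny ranking of a random profile with high probability.
\end{theorem}
\begin{proof}
Compute a Borda ranking $\beta$, and let $R_0$ be the bound in Lemma \ref{lem:prefix}, rounded up. Call a set $S$ of $p$ candidates \textit{admissible} if $|S \setminus \beta[p]| \leq R_0$. There are at most $(m+1)^{2R_0+1}$ admissible sets. Join $S$ to $S \cup \{i\}$, whenever both are admissible and $i \notin S$, by an edge of weight $\sum_{j \notin S \cup \{i\}}\Margin(i,j)$. The paths from the empty set to the set of all candidates correspond to the rankings $\sigma$ all of whose initial segments are admissible, and such a path has weight $\sqrt n\,H(\sigma)$. The graph is acyclic, so a heaviest path can be found within the stated time. By Lemma \ref{lem:prefix}, with high probability it gives a Kemeny ranking.
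\end{proof}

\noindent The algorithm does not certify that its output is optimal, and on a vanishing fraction of profiles it may return a ranking that is not.

\end{document}
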